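\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\title{The Order of Limits in the Conical Entropy\\ of Fields with Any Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The entropy defined on a smoothed cone involves two limits: the angle $2\pi n$ tends to $2\pi$, and the radius $1/\lambda$ of the cap tends to zero. For a free field of any spin on a compact static background we determine the entropy uniformly in both. The couplings in the contact term run with $(1-n)\ln\lambda$, and the limits commute if and only if each component of boost weight $s$ has curvature coupling $\pm s/2$. This holds for spinors and forms. It fails for every non-minimal scalar and, in four or more dimensions, for every choice of Ricci terms in the graviton operator.
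\end{abstract}

\section{Introduction}

The geometric entropy of a field outside a horizon is commonly computed from the partition function on a cone of angle $2\pi n$ \cite{CW}. If the field couples to the curvature, one smooths the tip over a radius $1/\lambda$ and has to take two limits, $n\to1$ and $\lambda\to\infty$. When $n\to1$ comes first, the divergence of the entropy matches that of the gravitational constant \cite{SU,LW}. In this order Hotta, Kato and Nagata \cite{HKN} obtained, for a scalar with coupling $\xi R\phi^2$ in flat space,
\begin{equation}
S_\xi=S_{geo}-2\pi\xi\int_\Sigma\langle\phi^2\rangle ,\label{old}
\end{equation}
where $\Sigma$ is the horizon, and argued that the last term is not statistical. Related contact terms appear in \cite{S95,K,FFZ}. The scalar one is now understood as the expectation value of the Wald entropy \cite{DW}.

The opposite order is less well understood. A remark in \cite{HKN} states that it also gives eqn(\ref{old}). However, Herzog and Nishioka \cite{HN} found that the resulting delta function potential needs a cutoff and can produce a tachyon. Lee, Lewkowycz, Perlmutter and Safdi \cite{LLPS} raised the problem of finding the R\'enyi entropy of the smoothed cone. For spin two there are competing answers. Fursaev and Miele \cite{FM} obtained a heat trace on the singular cone which jumps at $n=1$, and orbifolds reproduce their entropy \cite{HNTW}. Solodukhin \cite{S15} argued that the jump must be dropped, which changes the entropy.

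In this paper we treat both limits at once, for any spin and on curved static backgrounds. Near $\Sigma$ the field splits into components $\phi_j$ with boost weights $s_j$ and curvature couplings $\xi_j$. We prove that the R\'enyi entropy is
$$
S_n(\lambda)=S_{geo}-2\pi\sum_j\bar\xi_j(x)\int_\Sigma\langle|\phi_j|^2\rangle+O(|1-n|+\lambda^{-1}),
$$
where $x=(1-n)\ln\lambda$ and
$$
\frac{d\bar\xi_j}{dx}=\frac{s_j^2}{2}-2\bar\xi_j^2,\qquad\bar\xi_j(0)=\xi_j .
$$
The estimate is uniform on closed intervals, bounded or not, on which this flow exists. Beyond a pole of the flow the partition function is infinite. Eqn(\ref{old}) is the case $s=0$, $x=0$. The remark in \cite{HKN} on the opposite order fails for all $\xi\neq0$, and the two spin two entropies are the values at $x=0$ and $x=+\infty$.

Several ingredients have forerunners. For a scalar around a straight cosmic string, the logarithmic effect of the core on Green functions was found in \cite{KS,AKO}. The flow of a $\phi^2$ coupling at the tip was studied in \cite{MFS}. The form of $\bar\xi$ for $s=0$ is implicit in these works. A flow with two fixed points is also known in Aharonov--Bohm scattering \cite{BL}, and our negative modes are analogues of the states bound to a flux tube when the gyromagnetic ratio exceeds two \cite{BV,BEZ}. What we add is the uniform formula for the full partition function, with curvature and spin, and the resulting classification.

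Section 2 fixes the geometry and the definition of the entropy. In Section 3 we state the results precisely and derive the running couplings. Section 4 proves the uniform formula, and Section 5 treats the limit $\lambda\to\infty$ at fixed $n$ and the negative modes. In Section 6 we decide for which fields the conical definition is unambiguous.

\section{Partition Function on the Smoothed Cone}

In this section we put the construction of \cite{HKN} on a curved background.

Let $M$ be a smooth closed $D$-dimensional manifold with a static metric
$$
ds^2=N^2d\theta^2+h_{ab}dx^adx^b,\qquad\theta\sim\theta+2\pi ,
$$
where $N>0$ except on the codimension two surface $\Sigma$. We choose the unit of length so that in the tube $r\le2$ around $\Sigma$
$$
h=dr^2+\gamma_{ik}(r,y)dy^idy^k,\qquad N=r\nu(r,y).
$$
Here $\gamma$ and $\nu$ are smooth in $(r^2,y)$ and $\nu(0,y)=1$. The volume element is $dV=\mu\,r\,dr\,d\theta\,dy$ with $\mu=\nu\sqrt\gamma$.

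The field is a section of a tensor or spinor bundle with positive fibre metric, and its wave operator is
$$
L=-\nabla^2+X+m^2 .
$$
The matrix $X$ is Hermitian and is built covariantly and linearly from the Riemann tensor. We assume $L>0$, using $m$ as an infrared regulator if necessary.

Put $\delta=1-n$ and $\sigma={\rm sign}\,\delta$. The smoothed cone is obtained by the replacement
$$
N\to Nf,\qquad f=n+\delta\,\eta(r)\,b(\lambda r),\qquad\lambda\ge2 .
$$
The functions $\eta$ and $b$ are smooth with values in $[0,1]$. The cutoff $\eta$ equals 1 for $r\le1/2$ and vanishes outside $r\le1$. The profile $b$ is even, with $b(0)=1$ and $b^{(k)}(z)=O(z^{-1-k})$ at infinity for $k\le2$. The profile of \cite{HKN} is $b=1/(1+z^2)$. We write
$$
F=rf,\qquad\kappa=1-F',\qquad\omega=\min\{1,(\lambda r)^{-1}\}.
$$
The assumptions give
\begin{equation}
\begin{aligned}
|f-n|+|rf'|+|\kappa-\delta|+|r\kappa'|&\le C|\delta|\omega,\\
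|\kappa|+|r\kappa'|&\le C|\delta|(\lambda r)^2\qquad(r\le1/\lambda).
\end{aligned}\label{prof}
\end{equation}
Throughout, $C$, $c$ and the constants in $O(\cdot)$ are independent of $\lambda$ and, for $n$ near 1, of $n$.

Let $L_n$ be the wave operator of the new metric. With a fixed heat kernel cutoff $\epsilon$ we define
\begin{gather*}
\ln Z(n,\lambda)=\Tr W(L_n),\qquad W(E)=\frac12\int_{\epsilon^2}^\infty\frac{dT}{T}e^{-TE},\\
S_n(\lambda)=\frac{\ln Z(n,\lambda)-n\ln Z(1)}{1-n}.
\end{gather*}
Thus $Z=\infty$ if $L_n$ has a non-positive eigenvalue. The normalization is that of a real boson. For fermions and ghosts $\ln Z$ acquires an overall factor.

For comparison we use the singular cone, $f\equiv n$, with the Friedrichs extension of the operator on sections vanishing near $\Sigma$. We call its R\'enyi entropy $S_n^F$ and set
$$
S_{geo}=\frac12\Big(\lim_{n\uparrow1}S_n^F+\lim_{n\downarrow1}S_n^F\Big).
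$$
Both limits will be shown to exist. For a scalar they coincide, and $S_{geo}$ is the quantity identified with $-\Tr\rho\ln\rho$ in \cite{CW,HKN}. For fields with spin it serves only as a reference value.

\section{Non-Minimal Coupling and Its Running}

Let us first isolate the singular terms in $L_n$. We identify the bundles of the two metrics through their static orthonormal frames, with $e_0$ along $\partial_\theta$ and $e_1=\partial_r$. Spatial covariant derivatives do not change. In this frame $\nabla_\theta=\partial_\theta+i\partial_a(Nf)J^a$, where the Hermitian matrix $J^a$ generates rotations of the $(0,a)$ plane. With $J=J^1$ we obtain in the tube
\begin{equation}
\nabla_0^{(n)}=\frac1f\nabla_0-\frac{i\kappa}{F}J+i\Big(1-\frac1f\Big)(\partial_a\ln\nu)J^a .\label{conn}
\end{equation}
The last term is $O(|\delta|r)$. Outside the tube $\nabla_0^{(n)}=n^{-1}\nabla_0+O(\delta)$.

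The only curvature components which change are $R_{0a0b}=-\nabla_a\nabla_b(Nf)/(Nf)$. Both $\partial_a\ln\nu$ and the spatial Hessian of $r$ are $O(r)$. Hence $R_{0101}$ changes by $-F''/F=\kappa'/F$, and all further changes are $O(r|f'|)$. It follows that
\begin{equation}
X_n=X+\frac{2\kappa'}{F}\,\Xi+O(|\delta|\omega),\label{curv}
\end{equation}
where $2\Xi$ is the value of $X$ on the curvature tensor whose only independent component is $R_{0101}=1$. For a scalar $\Xi=\xi$.

By covariance $\Xi$ commutes with $J$. Let $P_j$ be the joint spectral projectors,
$$
J=\sum_js_jP_j,\qquad\Xi=\sum_j\xi_jP_j .
$$
They commute with rotations of the $(0,1)$ plane and of its complement. The connection components which mix these two spaces are $O(r)$ and vanish along $\partial_r$, so
\begin{equation}
\nabla_rP_j=0,\qquad\nabla P_j=O(r).\label{proj}
\end{equation}
From now on we trivialize the bundle over each normal disc by radial parallel transport from $\Sigma$. In this gauge $P_j$ depends only on $y$, $\nabla_r=\partial_r$, and $\nabla_0=N^{-1}\partial_\theta+O(r)$.

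The running couplings are
\begin{equation}
\bar\xi_j(x)=\frac{U_j'(x)}{2U_j(x)},\qquad U_j(x)=\cosh s_jx+2\xi_j\frac{\sinh s_jx}{s_j},\label{run}
\end{equation}
with $U_j=1+2\xi_jx$ if $s_j=0$. They satisfy
\begin{equation}
\bar\xi_j'=\frac{s_j^2}{2}-2\bar\xi_j^2=\frac{s_j^2-4\xi_j^2}{2U_j^2}.\label{beta}
\end{equation}
Let $(x_-,x_+)$ be the largest interval around 0 on which all $U_j$ are positive. The end $x_\sigma$ is finite exactly when $2\sigma\xi_j<-|s_j|$ for some $j$. Finally we put
$$
\Phi_j=\int_\Sigma\langle|\phi_j|^2\rangle=\int_{\epsilon^2}^\infty dT\int_\Sigma{\rm tr}\,P_je^{-TL}(y,y).
$$
Each $\Phi_j$ is strictly positive, because the eigensections of $L$ span every fibre.

We shall prove the following three statements.

\medskip\noindent
{\bf (A)} {\it Let $I\subset(x_-,x_+)$ be a closed interval containing 0, possibly unbounded. There is $\delta_0>0$ such that, for $0<|\delta|\le\delta_0$, $\lambda\ge2$ and $x=\delta\ln\lambda\in I$, the operator $L_n$ is positive and}
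\begin{equation}
S_n(\lambda)=S(x)+O(|\delta|+\lambda^{-1}),\qquad S(x)=S_{geo}-2\pi\sum_j\bar\xi_j(x)\Phi_j .\label{main}
\end{equation}
{\it Moreover $S_n^F=S_{geo}-\sigma\pi\sum_j|s_j|\Phi_j+O(\delta)$.}

\medskip\noindent
{\bf (B)} {\it If $x_\sigma$ is infinite and $\delta\ne0$ is small and fixed, then $S_n(\lambda)$ has a limit as $\lambda\to\infty$, independent of $b$ and $\eta$. It equals $S_n^F$ unless $2\sigma\xi_j=-|s_j|\ne0$ for some $j$. For such $j$ the Friedrichs behavior $r^{|\delta s_j|/n}$ of the lowest angular mode is replaced by $r^{-|\delta s_j|/n}$.}

\medskip\noindent
{\bf (C)} {\it Let $x_\sigma$ be finite. For every fixed $n>0$ with ${\rm sign}(1-n)=\sigma$, the operator $L_n$ has an eigenvalue below $-c\lambda^2$ for large $\lambda$. Its lowest eigenvalue also tends to $-\infty$ when $\delta\to0$ with $x$ fixed beyond $x_\sigma$.}

\medskip
The couplings (\ref{run}) come from the zero energy radial equation. Dropping the index $j$, let $\tilde u$ be the regular solution of
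\begin{equation}
(F\tilde u')'=\Big(\frac{s^2\kappa^2}{F}+2\xi\kappa'\Big)\tilde u,\qquad\tilde u(0)=1 .\label{zero}
\end{equation}
Then $v=F\tilde u'/\tilde u$ obeys
\begin{equation}
v'=\frac{s^2\kappa^2-v^2}{F}+2\xi\kappa',\qquad v(0)=0 .\label{ric}
\end{equation}
We claim that under the hypotheses of (A) the function $v$ exists on $[0,2]$ and
\begin{equation}
|v|\le C|\delta|,\qquad|v-2\delta\bar\xi(x)|\le C\delta^2(1+|\ln r|)+C|\delta|\omega .\label{vest}
\end{equation}

If $4\xi^2=s^2$, then $v=2\xi\kappa$ exactly and $\bar\xi\equiv\xi$, so the claim holds. Suppose $4\xi^2\neq s^2$. For $r\le1/\lambda$, iteration of eqn(\ref{zero}) with the bounds (\ref{prof}) gives $\tilde u=1+O(\delta)$ and $v=2\xi\kappa+O(\delta^2)$. This suffices there, since $\omega=1$.

For $r\ge1/\lambda$ introduce
$$
\tau=\delta\int_{1/\lambda}^r\frac{dr}{F}=(x+\delta\ln r)(1+O(\delta)),\qquad
z=\frac{v-2\xi(\kappa-\delta)}{\delta}.
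$$
For small $\delta$ the variable $\tau$ stays in a slightly enlarged closed interval $I'\subset(x_-,x_+)$. On $I'$ the function $\bar\xi$ is bounded and
$$
c(1+|\tau|)\le U(\tau)\le Ce^{C|\tau|},
$$
where the lower bound uses $4\xi^2\ne s^2$. Eqn(\ref{ric}) becomes
$$
\frac{dz}{d\tau}=s^2-z^2+O\big(e^{-|\tau|/(2|\delta|)}\big),\qquad z(0)=2\xi+O(\delta),
$$
as long as $z$ is bounded. The combination $Y=U^2(z-2\bar\xi(\tau))$ therefore satisfies, while $|Y|\le1$,
$$
\frac{dY}{d\tau}=-\frac{Y^2}{U^2}+O\big(U^2e^{-|\tau|/(2|\delta|)}\big).
$$
Since $U^{-2}$ is integrable on $I'$, integration gives $|Y|\le C|\delta|+C\sup Y^2$. By continuity $Y=O(\delta)$ on the whole range, that is,
\begin{equation}
v=2\delta\bar\xi(\tau)+O\big(\delta^2U(\tau)^{-2}+|\delta|\omega\big).\label{vtau}
\end{equation}
By eqn(\ref{beta}), $(1+|\tau|)\bar\xi'(\tau)$ is bounded on $I'$. Hence $|\bar\xi(\tau)-\bar\xi(x)|\le C|\delta|(1+|\ln r|)$, and eqn(\ref{vest}) follows.

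\section{Uniform Expansion of the Entropy}

In this section we prove (A). The potential in eqn(\ref{curv}) is not a small perturbation uniformly in $\lambda$. We remove it by factoring the zero energy solution out of the field, and show that what remains is small. By adding a constant to $m^2$ and shifting the argument of $W$, we may assume $X+m^2\ge1$.

Let $\chi(r)$ be a smooth cutoff, equal to 1 for $r\le1$ and to 0 outside $r\le3/2$. Define
$$
v=\sum_jv_jP_j,\qquad\bar\Xi=\sum_j\bar\xi_j(x)P_j,
$$
$$
u=\exp\Big(-\int_r^2\frac{\chi v}{F}dr\Big),\qquad u_1=-2\bar\Xi\int_r^2\frac{\chi}{r}dr,
$$
with $u=1$ and $u_1=0$ outside the tube. Set $q=8D$. For small $\delta$, eqn(\ref{vest}) implies
\begin{equation}
|u^{\pm1}-1|\le C|\delta|r^{-1/q},\qquad|u-1-\delta u_1|\le C(\delta^2+|\delta|\omega)r^{-1/q}.\label{uest}
\end{equation}
Here we used $\int_r^2\omega\,dr/r\le C\omega(1+|\ln r|)$ and absorbed logarithms and $r^{-C|\delta|}$ into $r^{-1/q}$.

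Write $\phi=u\psi$, and let $Q[\psi]$ be the quadratic form of $L_n$ evaluated on $\phi$. For finite $\lambda$ this substitution is a bijection of $H^1$. We have
$$
|\partial_r\phi|^2=|u\partial_r\psi|^2+\frac{2\chi}{F}\re\langle\partial_r\phi,v\phi\rangle-\frac{\chi^2}{F^2}|v\phi|^2 .
$$
We integrate the middle term by parts, with no boundary term since $v(0)=0$, and insert eqn(\ref{ric}). The term $2\kappa'\Xi/F$ of eqn(\ref{curv}) cancels, leaving
\begin{equation}
\begin{aligned}
Q[\psi]=\int f\,dV\Big\{&|u\partial_r\psi|^2+|\nabla_y\phi|^2+|\nabla_0^{(n)}\phi|^2-\chi\frac{\kappa^2}{F^2}|J\phi|^2\\
&+\Big\langle\phi,\Big(X+m^2-\frac{\partial_r(\mu\chi)}{\mu F}v+\frac{\chi-\chi^2}{F^2}v^2+O(|\delta|\omega)\Big)\phi\Big\rangle\Big\}.
\end{aligned}\label{Q}
\end{equation}
Outside the tube the first two terms stand for the squared spatial gradient. The terms containing $v$ have coefficients $O(\delta)$, because $\partial_r\mu=O(r)$.

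When eqn(\ref{conn}) is squared, its $\kappa^2$ term cancels the fourth term of eqn(\ref{Q}) for $r\le1$. The only remaining singular term is
$$
-\frac{2\kappa}{f^2\nu r^2}\re\langle u\partial_\theta\psi,iJu\psi\rangle .
$$
Its coefficients do not depend on $\theta$. Under the integral we may thus subtract from the last $\psi$ its angular mean $\bar\psi$. Put $\Theta\psi=(\psi-\bar\psi)/r$ in the tube and $\Theta\psi=0$ outside. The singular term then pairs $ur^{-1}\partial_\theta\psi$ with $u\Theta\psi$, with a coefficient $O(\delta)$. Furthermore, the non-radial components of
$$
(\nabla u)u^{-1}=\sum_j(u_j-1)(\nabla P_j)u^{-1}
$$
are $O(\delta)$ by eqns(\ref{proj}) and (\ref{uest}), where $u_j$ are the eigenvalues of $u$. With $\cD\psi=(\psi,\nabla\psi,\Theta\psi)$ we arrive at
\begin{equation}
Q[\psi]=\int dV\,\langle u\cD\psi,\cA\,u\cD\psi\rangle,\qquad\sup|\cA-\cA_0|\le C|\delta| ,\label{QA}
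\end{equation}
where $\cA$ is a Hermitian matrix field and $\cA_0={\rm diag}(X+m^2,1,0)$. The Poincar\'e inequality on circles bounds $\|u\Theta\psi\|$ by $\|ur^{-1}\partial_\theta\psi\|\le C(\|u\nabla\psi\|+\|u\psi\|)$. Hence $Q[\psi]\ge c\|u\cD\psi\|^2$ for small $\delta$.

Put $a=f^{1/2}u$, so that the norm of $\phi$ in the new metric is $\|a\psi\|$. Let $1/p=1/2-1/q$ and $1/p'=1/2+1/q$. By eqn(\ref{uest}), $u^{\pm1}-1$ and $a-1$ are $O(\delta)$ in $L^q$. H\"older's inequality and the Sobolev embeddings give
\begin{equation}
\begin{aligned}
Q[\psi]&\ge c\|\psi\|^2_{W^{1,p'}}\ge c\|\psi\|_{H^{3/4}}^2,\\
\|a\psi\|&\le C\|\psi\|_{L^p}\le C\|\psi\|_{H^{1/4}} .
\end{aligned}\label{sob}
\end{equation}
The min-max principle and Weyl's law for $L$ then bound the eigenvalues uniformly:
\begin{equation}
E_k(L_n)\ge ck^{1/D}.\label{weyl}
\end{equation}

Next we evaluate $Q$ on a normalized eigensection, $L\psi=E\psi$. No radial derivative of $f,\kappa,v$ or $u$ occurs explicitly in eqn(\ref{Q}). We may therefore replace these functions by $n$, $\delta$, $2\delta\bar\Xi$ and $1+\delta u_1$, and keep the first order in $\delta$. By eqns(\ref{prof}), (\ref{vest}) and (\ref{uest}), the error in the integrand of $Q[\psi]-E\|a\psi\|^2$ is at most
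$$
C(\delta^2+|\delta|\omega)\,r^{-1/2}E\|\psi\|_{C^1}^2 .
$$
Note that $\int_0^2\omega\,r^{1/2}dr\le C/\lambda$.

The first order terms coming from $f$ and $\kappa$ add up to $\delta\,e(\psi)$. The number $e(\psi)$ is $O(E\|\psi\|^2_{C^1})$ and is independent of $n$, $\lambda$ and the profile. For the terms coming from $u$ and $v$ we use $\partial_r(u_1\psi)=u_1\partial_r\psi+2\chi\bar\Xi\psi/r$. Their sum is $\delta$ times
$$
2\re\int dV\Big\{\langle\nabla\psi,\nabla(u_1\psi)\rangle+\langle\psi,(X+m^2-E)u_1\psi\rangle\Big\}
-2\int dr\,d\theta\,dy\;\partial_r\big(\mu\chi\langle\psi,\bar\Xi\psi\rangle\big).
$$
The first integral vanishes by the eigenvalue equation, since $\psi$ is smooth and $u_1\psi\in W^{1,1}$. The second is a boundary term at $r=0$. Thus
\begin{equation}
Q[\psi]-E\|a\psi\|^2=\delta\,e(\psi)+4\pi\delta\int_\Sigma\langle\psi,\bar\Xi\psi\rangle
+O\Big(\big(\delta^2+|\delta|/\lambda\big)E\|\psi\|_{C^1}^2\Big).\label{shift}
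\end{equation}

It remains to show that these shifts determine the trace. Consider the operators $G=L^{-1}$ and $G_n=f^{1/2}L_n^{-1}f^{-1/2}$ on $L^2(dV)$. For a unit vector $w$,
$$
\langle w,G_nw\rangle=\sup_\psi\big(2\re\langle w,a\psi\rangle-Q[\psi]\big).
$$
Put $\psi=Gw+\psi'$. By eqn(\ref{QA}) and $LGw=w$, the part linear in $\psi'$ is $2\re\ell(\psi')$ with
$$
\ell(\psi')=\langle w,(a-1)\psi'\rangle-\int dV\big\langle(\cA u-u^{-1}\cA_0)\cD Gw,\;u\cD\psi'\big\rangle .
$$
Elliptic regularity and $H^2\subset W^{1,p}$ bound $\cD Gw$ in $L^p$, while $\cA u-u^{-1}\cA_0$ is $O(\delta)$ in $L^q$. Together with eqn(\ref{sob}) this gives $|\ell(\psi')|\le C|\delta|Q[\psi']^{1/2}$. Taking the supremum over $\psi'$, we find
\begin{equation}
\langle w,G_nw\rangle=2\re\langle w,aGw\rangle-Q[Gw]+O(\delta^2).\label{var}
\end{equation}
The same estimates show that $\langle w,aGw\rangle$ and $Q[Gw]$ both equal $\langle w,Gw\rangle+O(\delta)$. Therefore
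$$
\|G_n-G\|\le C|\delta| .
$$
In particular the lowest eigenvalue moves by $O(\delta)$, so the unshifted $L_n$ is positive.

Let $\psi_k$ and $E_k$ be the eigensections and eigenvalues of $L$. We insert $w=\psi_k$ in eqn(\ref{var}) and use
$$
2\langle\psi_k,a\psi_k\rangle=1+\|a\psi_k\|^2-\|(a-1)\psi_k\|^2,\qquad\|(a-1)\psi_k\|^2\le C\delta^2E_k .
$$
The result is
\begin{equation}
\langle\psi_k,(G_n-G)\psi_k\rangle=-E_k^{-2}\big(Q[\psi_k]-E_k\|a\psi_k\|^2\big)+O(\delta^2).\label{diag}
\end{equation}

Now put $g(\alpha)=W(1/\alpha)$. On an interval containing both spectra, $|g''(\alpha)|\le C\alpha^{2D}$. Let $\alpha_l$ and $\tilde\psi_l$ be the eigenvalues and eigenvectors of $G_n$, and let $\beta_k=1/E_k$. As in the proof of Klein's inequality,
\begin{multline*}
\Tr\big[g(G_n)-g(G)-g'(G)(G_n-G)\big]\\
=\sum_{k,l}\big[g(\alpha_l)-g(\beta_k)-g'(\beta_k)(\alpha_l-\beta_k)\big]\,|\langle\tilde\psi_l,\psi_k\rangle|^2 .
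\end{multline*}
The bracket on the right is bounded by $C(\alpha_l-\beta_k)^2(\alpha_l^{2D}+\beta_k^{2D})$, and
$$
(\alpha_l-\beta_k)\langle\tilde\psi_l,\psi_k\rangle=\langle\tilde\psi_l,(G_n-G)\psi_k\rangle .
$$
The double sum is thus at most $C\|G_n-G\|^2\Tr(G_n^{2D}+G^{2D})$, which is $O(\delta^2)$ by eqn(\ref{weyl}).

The norms $\|\psi_k\|_{C^1}$ grow polynomially in $E_k$ and $W'$ decays exponentially, so the errors in eqns(\ref{shift}) and (\ref{diag}) can be summed. Using $4\pi\sum_kW'(E_k)\int_\Sigma|P_j\psi_k|^2=-2\pi\Phi_j$, we finally obtain
\begin{equation}
S_n(\lambda)=\ln Z(1)+\sum_kW'(E_k)e(\psi_k)-2\pi\sum_j\bar\xi_j(x)\Phi_j+O(|\delta|+\lambda^{-1}).\label{fin}
\end{equation}

The argument also applies to the singular cone, with $f=n$, $\kappa=\delta$, $\omega=0$ and the constant solution $v=|\delta J|$ of the Riccati equation. Eqn(\ref{Q}) then holds for $\psi$ vanishing near $\Sigma$. Such sections are dense in $H^1$ and now $u\le1$, so it extends to all $\psi\in H^1$, with $u\psi$ in the Friedrichs form domain. We obtain eqn(\ref{fin}) for $S_n^F$, with $\bar\xi_j$ replaced by $\sigma|s_j|/2$ and error $O(\delta)$. Averaging over $\sigma$ identifies the first two terms of eqn(\ref{fin}) with $S_{geo}$. This proves (A).

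\section{The Sharp Cone and Negative Modes}

We turn to (B). Fix a small $\delta$ and take for $I$ the half-line $\sigma x\ge0$. By eqn(\ref{vtau}), or by $v_j=2\xi_j\kappa$ when $4\xi_j^2=s_j^2$, the function $v_j$ converges locally uniformly on $r>0$ as $\lambda\to\infty$. The limit is $-|\delta s_j|$ if $2\sigma\xi_j=-|s_j|$, and $|\delta s_j|$ otherwise. Hence $u\to u_\infty$ and $a\to a_\infty$, both locally uniformly off $\Sigma$ and in $L^q$. Also $\cA\to\cA_\infty$ boundedly and pointwise off $\Sigma$. None of these limits depends on $b$ or $\eta$.

Let $Q_\infty$ be the limiting form on $\{\psi\in W^{1,p'}:u_\infty\cD\psi\in L^2\}$, and let $G_\infty$ be its Green operator, which is compact by eqn(\ref{sob}). The weights $r^{\pm2|\delta s_j|/n}$ belong to the Muckenhoupt class $A_2$. Smooth functions are dense in a first order Sobolev space with such a weight \cite{Kil}, so smooth sections are dense in the domain of $Q_\infty$. When no exponent is negative, $Q_\infty$ is therefore the Friedrichs form of Section 4.

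Suppose $w_\lambda\to w$ weakly, and write $G_nw_\lambda=a\psi_\lambda$. Then $Q[\psi_\lambda]$ is bounded. By eqn(\ref{sob}) a subsequence of $\psi_\lambda$ converges to some $\psi$, weakly in $W^{1,p'}$ and strongly in $L^p$, and $u\cD\psi_\lambda\to u_\infty\cD\psi$ weakly in $L^2$. For smooth $\psi'$ the section $\cA u\cD\psi'$ converges strongly in $L^2$. We can thus pass to the limit in the weak equation
$$
Q(\psi_\lambda,\psi')=\langle w_\lambda,a\psi'\rangle .
$$
By density $a_\infty\psi=G_\infty w$, and so $G_nw_\lambda\to G_\infty w$ strongly. Since this holds for every weakly convergent sequence, $G_n\to G_\infty$ in norm. Every eigenvalue converges, and eqn(\ref{weyl}) allows us to sum. This proves (B).

For a scalar the restriction to small $\delta$ can be removed. Fix any $n$, consider eqn(\ref{zero}) on the half-line with $\lambda=1$ and $\eta\equiv1$, and suppose that $\tilde u>0$. In the variable $t=\int dr/F$ the potential decays exponentially, so $\tilde u$ is asymptotic to a non-zero affine function of $t$. We build $u$ from the rescaled solution $\tilde u(\lambda r)$. Then $u^{\pm1}\le C(1+|\ln r|)$, and $v$ is bounded and tends to zero for $r>0$. The cutoff $\eta$ only adds a potential $O(1/\lambda)$ to eqn(\ref{Q}). Since $J=0$, the form is coercive after a constant shift, and eqns(\ref{sob}), (\ref{weyl}) and the preceding argument apply. The Friedrichs operator is positive, because its lowest mode is independent of $\theta$ and so has the same eigenvalue as at $n=1$. Consequently
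\begin{equation}
\lim_{\lambda\to\infty}S_n(\lambda)=S_n^F\qquad\mbox{for a scalar with }\tilde u>0 .\label{alln}
\end{equation}

To prove (C), choose $j$ such that $U_j(x_\sigma)=0$, and drop the index. Then $2\sigma\xi<-|s|$. Take $\phi=\varphi(r)\phi_0(y)$, where $\phi_0=P_j\phi_0$ is smooth and normalized on $\Sigma$, and $\varphi$ is bounded and supported in $r\le r_0$. By eqns(\ref{conn}) and (\ref{curv}) the quadratic form of $L_n$ equals $2\pi B[\varphi]+O(r_0^2)$, where
$$
B[\varphi]=\int_0^\infty dr\Big\{F\varphi'^2+\Big(\frac{s^2\kappa^2}{F}+2\xi\kappa'\Big)\varphi^2\Big\}.
$$
This requires the terms of $B$ to have bounded absolute integrals, which will be the case. Also $\|\phi\|^2=O(r_0^2)$.

First fix $n$, and set $\lambda=1$ and $\eta\equiv1$. Let $u_c$ solve $Fu_c'=-\sigma|s|\kappa u_c$ with $u_c(0)=1$. This is the solution of eqn(\ref{zero}) for the coupling $-\sigma|s|/2$. It equals 1 if $s=0$ and decays like $r^{-|\delta s|/n}$ otherwise. For compactly supported $\zeta$,
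$$
B[u_c\zeta]=\int Fu_c^2\zeta'^2dr+(2\sigma\xi+|s|)\,\sigma\!\int\kappa'u_c^2\zeta^2dr .
$$
Logarithmic cutoffs $\zeta\to1$ make the first term arbitrarily small. In the second term, $\sigma\int\kappa'u_c^2dr$ equals $|\delta|$ for $s=0$. For $s\ne0$, integration by parts shows that it equals $2|s|\int\kappa^2u_c^2dr/F>0$. Hence $B[\varphi]<0$ for some compactly supported $\varphi$. Rescaling to $\varphi(\lambda r)$ leaves $B$ unchanged and gives $r_0=O(1/\lambda)$. This produces an eigenvalue below $-c\lambda^2$.

Next fix $x$ beyond $x_\sigma$, and pick $x_1$ strictly between them. On functions $\varphi_1(\tau)$ vanishing from $x_1$ onward, consider
$$
B_1[\varphi_1]=\sigma\int_0^{x_1}(\varphi_1'^2+s^2\varphi_1^2)d\tau+2\sigma\xi\varphi_1(0)^2 .
$$
It vanishes on the function which equals $U$ up to $x_\sigma$ and zero afterwards. That function has a corner, so it is not a minimizer. Thus $B_1[\varphi_1]<0$ for some Lipschitz $\varphi_1$. Put $\varphi=\varphi_1(\delta\ln\lambda r)$ for $r\ge1/\lambda$ and $\varphi=\varphi_1(0)$ for smaller $r$. The bounds (\ref{prof}) give
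$$
B[\varphi]=|\delta|B_1[\varphi_1]+O(\delta^2),\qquad r_0=e^{-|x-x_1|/|\delta|}.
$$
The lowest eigenvalue is then below $-c|\delta|/r_0^2$, which tends to $-\infty$. This completes the proof of (C).

\section{Validity of the Conical Definition of the Entropy}

By (A), taking $n\to1$ first gives $S(0)$, which for a scalar is eqn(\ref{old}). By (A)--(C), taking $\lambda\to\infty$ first gives $S(\sigma\infty)$ if $x_\sigma$ is infinite, and no finite answer otherwise. From this we obtain the following criterion.

\medskip\noindent
{\it The two limits commute, from both sides of $n=1$, if and only if}
\begin{equation}
\xi_j=\pm\frac{s_j}{2}\qquad\mbox{\it for every }j .\label{crit}
\end{equation}
{\it In that case the joint limit exists.}

\medskip
Indeed, under eqn(\ref{crit}) we may take $I=\mathbb R$, and $S(x)$ is constant. If $|\xi_j|>|s_j|/2$ for some $j$, then (C) applies on at least one side. In the remaining case $|\xi_j|\le|s_j|/2$ for all $j$, with at least one strict inequality. Eqn(\ref{beta}) then gives
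$$
S'(x)=-\pi\sum_j\frac{s_j^2-4\xi_j^2}{U_j^2}\,\Phi_j<0,
$$
so $S(-\infty)$, $S(0)$ and $S(+\infty)$ are all different.

For a scalar the criterion requires $\xi=0$, and in general
$$
S(x)=S_{geo}-\frac{2\pi\xi}{1+2\xi x}\int_\Sigma\langle\phi^2\rangle .
$$
Suppose that the curvature of the cap has one sign, as for $b=(1+z^2)^{-1/2}$. Then $\xi(1-n)\ge0$ implies $\tilde u\ge1$, and eqn(\ref{alln}) applies. For such caps this answers the question of \cite{LLPS} at every $n$. The R\'enyi entropy tends to that of the singular cone if $\xi(1-n)\ge0$, and the partition function becomes infinite if $\xi(1-n)<0$.

We can also sharpen the objection of \cite{HKN} to a statistical interpretation. Suppose $\xi_j>|s_j|/2$ for some $j$, and fix a large $\lambda$. The lowest eigenvalue of $L_n$ is continuous in $n$. By (A) and (C), its first zero above $n=1$ lies at
$$
n_c=1+\frac{|x_-|+o(1)}{\ln\lambda}.
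$$
The ratio $Z(n,\lambda)/Z(1)^n$ is finite for $1\le n<n_c$ and diverges as $n\to n_c$. Every density matrix satisfies $\Tr\rho^n\le1$, so none reproduces this ratio. Local geometric counterterms cannot help, since they stay bounded at fixed $\lambda$. For a scalar this covers all $\xi>0$, including the range $0<\xi<1/6$ in which the area term is positive.

The criterion holds for the Hodge Laplacian on $p$-forms, where $s=0,\pm1$ and $\xi=s^2/2$. It also holds for the square of the Dirac operator twisted by any tensor bundle, which includes the spin $1/2$ and spin $3/2$ operators of \cite{FM}. To see this, write $s=s'+s''$ with spinor weight $s'=\pm1/2$. The Weitzenb\"ock formula gives $\xi=1/4+s's''=s's$. In particular Kabat's vector contact term \cite{K} does not depend on the order of limits, although the scalar one does.

For the graviton, the general Hermitian $X$ which reduces to the Lichnerowicz term on Ricci flat spaces is
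$$
(X\phi)_{\mu\nu}=-2R_{\mu\alpha\nu\beta}\phi^{\alpha\beta}+a_1\big(R_\mu{}^\alpha\phi_{\alpha\nu}+R_\nu{}^\alpha\phi_{\alpha\mu}\big)+a_2R\,\phi_{\mu\nu}+\cdots .
$$
The dots denote multiples of $g_{\mu\nu}R^{\alpha\beta}\phi_{\alpha\beta}+R_{\mu\nu}\phi^\alpha{}_\alpha$ and of $Rg_{\mu\nu}\phi^\alpha{}_\alpha$. They do not contribute to $\Xi$ on the following components.
\begin{center}
\begin{tabular}{l|c|c}
component & $|s|$ & $\xi$\\\hline
traceless, normal to $\Sigma$ & 2 & $1+a_1+a_2$\\
mixed & 1 & $a_1/2+a_2$\\
traceless, tangent to $\Sigma$ ($D\ge4$) & 0 & $a_2$
\end{tabular}
\end{center}
Eqn(\ref{crit}) would require $a_2=0$, $a_1=\pm1$ and $1+a_1=\pm1$, which are incompatible. Thus {\it for $D\ge4$ no choice of Ricci terms makes the limits commute for the graviton operator}. This statement concerns the determinant on symmetric tensors. We make no claim about cancellations against ghosts, or about gauges in which the operator is not of Laplace type.

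Finally we evaluate the area term for $D>2$, sending $\epsilon\to0$ last. Let $d_j$ be the rank of $P_j$ and $A$ the area of $\Sigma$. The leading term of $S(0)$ is the standard one, fixed by the heat coefficient ${\rm tr}(R/6-X)=R\sum_jd_j(1/6-\xi_j)$ \cite{LW,S15}. Since $\Phi_j\sim d_jA\int_{\epsilon^2}^\infty dT\,(4\pi T)^{-D/2}$, eqn(\ref{main}) extends it to
\begin{equation}
S(x)=\frac{A\,\big[c_1(x)+o(1)\big]}{(D-2)(4\pi\epsilon^2)^{D/2-1}},\qquad c_1(x)=\sum_jd_j\Big(\frac16-\bar\xi_j(x)\Big).\label{area}
\end{equation}
As a check, the tip of a flat Friedrichs cone with flux $\alpha=|\delta s|$ contributes
$$
\frac1{12}\Big(\frac1n-n\Big)-\frac{\alpha(1-\alpha)}{2n}=\delta\Big(\frac16-\frac{\sigma|s|}{2}\Big)+O(\delta^2)
$$
to the heat trace (eqn(4.10) of \cite{FM}). This agrees with the second formula in (A).

The Lichnerowicz operator has $a_1=1$, $a_2=0$ and $\xi=s^2/2$. It has $2(D-2)$ components with $|s|=1$, which do not run, and two with $|s|=2$, which do. Eqn(\ref{area}) becomes
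$$
c_1(x)=\frac{D(D+1)}{12}-(D-2)-2\coth\Big(2x+\frac12\ln3\Big),\qquad x>-\frac14\ln3 .
$$
At $x=0$ this is $D(D+1)/12-(D+2)$. It is the value which matches the gravitational constant and which results from dropping the jump as in \cite{S15}. At $x=+\infty$ it is $D(D+1)/12-D$, the value of \cite{FM,HNTW}. Both entropies are therefore limits of the same smooth geometries, taken in opposite orders. The jump itself does not arise from smoothing, because (A) gives $\ln Z(n,\lambda)=\ln Z(1)+O(1-n)$ as $n\uparrow1$, uniformly in $\lambda$. For $n>1$ there is no sharp limit, since a negative mode appears once $(n-1)\ln\lambda$ passes $\frac14\ln3+o(1)$.

\end{document}
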